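\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[a4paper,text={15cm,24.5cm},centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Ass}{Assumption}
\newtheorem{Rem}{Remark}

\newcommand{\tl}{\underline{t}}
\newcommand{\tu}{\overline{t}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{Score-based approval mechanisms\\ under general falsification costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A designer approves or rejects an agent who can inflate his score at a cost. She can ask for a type report and answer it with a random score request. \citet{PS24} find that neither instrument is needed when costs are linear, or when they are quadratic and the prior has a monotone hazard rate. We determine exactly how far this conclusion extends, among all smooth costs that depend on the distance falsified and among all single-crossing costs. In both classes, score-based rules are always optimal if and only if the cost satisfies a condition that we call concave deterrence. For convex, concave and S-shaped costs, the condition says that marginal cost is log-concave where it rises. Under single crossing and this condition we obtain the optimal rule and its value for an arbitrary prior, which extends and corrects the known solution for quadratic costs. Without the condition, even for convex costs, score-based rules can earn an arbitrarily small share of the optimum.

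\medskip
\noindent\textsc{Keywords:} Mechanism design, Falsification, Costly screening, Randomization.

\smallskip
\noindent\textsc{JEL classification:} C72; D82.
\end{abstract}

\section{Introduction}

\paragraph{Approval on the basis of scores}
Lenders, schools and certifiers usually announce a rule that turns a score into a chance of approval, and leave applicants to decide how much to manipulate the score. They could do something more elaborate: interview the applicant first, and then draw at random the score that he must produce. \citet{PS24} build a framework that contains both procedures. Their score-based principle (their Proposition 2) replaces a general mechanism by a simple rule, provided that the mechanism's score requests are deterministic. For the approval problem they derive optimal mechanisms under linear costs, and under quadratic costs with a monotone hazard rate (their Propositions 3 and 4). Both solutions are score-based. This leaves open whether the simplicity belongs to the approval problem or to these two cost functions.

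Sections \ref{sec-model} and \ref{sec-can} set up the problem. In Section \ref{sec-score} we answer the question. A score requested from one type deters a lower type to the extent that it costs the lower type more. We say that \emph{deterrence is concave} if the largest such cost difference is a concave function of what the higher type may be asked to spend. Proposition \ref{prop-main} shows that, under this condition, every mechanism is dominated type by type by a score-based rule, even if its requests are random. If the condition fails, score-based rules are strictly suboptimal for some prior with a positive density. The result covers all single-crossing costs. It also covers all smooth distance costs, whose marginal cost may rise and fall any number of times, so that single crossing fails.

In Section \ref{sec-opt} we solve the designer's problem for smooth single-crossing costs with concave deterrence (Proposition \ref{prop-opt}). The prior is unrestricted. The solution sets the reward for each increment of the score separately, and one multiplier accounts for the fact that probabilities cannot exceed one. For quadratic costs it agrees with the formula of \citet{PS24} when this multiplier is zero and no types need to be bunched below the top score. Their formula has to be modified otherwise. We then show that no approximate score-based principle holds for convex costs in general: the ratio between the two optimal values is unbounded (Proposition \ref{prop-gap}).

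The results have limits. We give no explicit solution when single crossing or concave deterrence fails. Outside our two classes of costs, concave deterrence is not sufficient (Remark \ref{rem-general}), and we have no characterization. Finally, we take downward falsification to be free. Section \ref{sec-down} explains when this can be relaxed, and shows that it cannot be dropped altogether.

\subsection{Related literature}

\paragraph{Literature on falsification}
The model is the approval problem of \citet{PS24}, whose canonical mechanisms come from \citet{M82}. \citet{PS22} derive optimal tests for costs that satisfy a triangle inequality, and \citet{BG20} study randomized classifiers under a similar condition. Strictly convex costs violate this inequality. \citet{LQ26} characterize optimal allocation among several agents under linear costs. That random requests for evidence can be useful goes back to \citet{GR04}.

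\paragraph{Literature on random mechanisms in screening}
Two papers are closest to the positive results. \citet{LQ23} assume weak single crossing and that certainty-equivalent signals increase with the type. They show that a monotone allocation is then best implemented without random recommendations, and they give a partial converse. \citet{Y26} studies quasilinear screening with ordered types. He shows that a frontier of allocations whose incremental demand curves are ordered by elasticity is optimal among random mechanisms, and can be priced by the demand-profile method of \citet{GLS84} and \citet{W93}. Under single crossing, concave deterrence is the counterpart of these two conditions. We borrow the use of certainty equivalents from the first paper. Proposition \ref{prop-opt} is a demand-profile solution, adapted to a bounded probability in place of money. Arguing from incentive constraints in one direction only is also a theme of \citet{Y26}. What we add is the characterization for distance costs, where single crossing can fail even among the scores in use, the necessity of the condition in the approval problem, the explicit solution of that problem, and the unbounded loss. \citet{S06} shows that randomization has no value when the optimal deterministic mechanism involves no bunching, which is a condition on the prior as well as on preferences.

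\paragraph{Literature on pricing lotteries}
\citet{BCKW15} and \citet{HN19} show that lotteries can raise a multiproduct seller's revenue by an unbounded factor. The proof of Proposition \ref{prop-gap} adapts their idea of placing many lotteries on nested convex curves. In our version the type is one-dimensional and single crossing holds.

\section{Model}\label{sec-model}

The agent's type is his natural score $t\in T=[\tl,\tu]$, where $\tl<0<\tu$. The prior $F$ is any Borel probability measure on $T$. Approval is worth $1$ to the agent and $t$ to the designer, and rejection is worth $0$ to both. Submitting the score $a\in T$ costs type $t$ the amount $c(a,t)/\gamma$, where $\gamma>0$ is his known gaming ability. Throughout, $c$ is continuous, zero for $a\le t$, strictly increasing in $a$ for $a\ge t$, and nonincreasing in $t$. We study two classes of costs.
\begin{itemize}
\item A cost is \emph{single crossing} if $c(b,t)-c(a,t)$ is nonincreasing in $t$ whenever $a<b$.
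\item A \emph{distance cost} has the form $c(a,t)=\phi(a-t)$, where $\phi=0$ on $(-\infty,0]$ and $\phi$ is continuously differentiable on $[0,\infty)$. Its marginal cost $g=\phi'$ is positive on $(0,\infty)$.
\end{itemize}
A cost $\phi(a-t)$ with $\phi$ convex is single crossing. Concave and S-shaped distance costs in general are not.

\section{Canonical mechanisms}\label{sec-can}

An \emph{offer} $(a,q)\in T\times[0,1]$ promises approval with probability $q$ if the agent submits $a$, and rejection otherwise. By the revelation principle, a \emph{mechanism} is a measurable map from reports $t$ to lotteries $\mu_t$ over offers. Write
\[
Q(t)=\int q\,d\mu_t,\qquad U(t)=\int\Big(q-\frac{c(a,t)}{\gamma}\Big)d\mu_t .
\]
The agent sees the offer before he acts, and can decline it. So we require
\begin{equation}\label{IC}
U(t)\ \ge\ \int\Big(q-\frac{c(a,t)}{\gamma}\Big)^{+}d\mu_{t'}\qquad\text{for all }t,t'\in T. \tag{IC}
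\end{equation}
This includes both truth-telling and obedience.\footnote{These are the constraints of Section 3 of \citet{PS24}. Their Section 5 omits the positive part for $t'\ne t$. Our results hold in either version: the upper bounds use only the weaker constraints, and the mechanisms we construct satisfy the stronger ones.} Let $V(F)$ be the supremum of $\int tQ(t)\,dF$ over mechanisms. Any finite menu of lotteries over offers induces a mechanism: each type selects his best lottery, and the offers he would decline are replaced by $(t,0)$.

A \emph{score-based rule} is a function $q:T\to[0,1]$ together with a best response of the agent, who maximizes $q(a)-c(a,t)/\gamma$. Let $V^S(F)$ be the supremum of the designer's payoff over such rules.

It is convenient to describe rules by \emph{menus of offers}, that is, compact sets $M\subset T\times[0,1]$ containing $(\tl,0)$. A menu defines the nondecreasing rule $q(a)=\max\{q':(a',q')\in M,\ a'\le a\}$. Any offer that is optimal for type $t$ in $M$ corresponds to a best response $a\ge t$ to this rule with the same approval probability. We let negative types take their lowest such best response and the others their highest. This selection is measurable and is the one the designer prefers. Conversely, the choices made under any rule remain optimal in the closure of its graph with $(\tl,0)$ added. Hence, whether or not the agent may mix,
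\[
V^S(F)=\sup_M\int w(M,t)\,dF,\qquad w(M,t)=\max\{tq:(a,q)\text{ is optimal for $t$ in }M\}.
\]

\begin{Lem}[Existence and smoothing]\label{lem-smooth}
\emph{(a)} The supremum $V^S(F)$ is attained.

\emph{(b)} Let $F$ have finite support and $\E_F[t]\le0$, and let $N\ge1$. Suppose that a finite menu of lotteries earns more than $N\,V^S(F)$, and that the approval probability it induces is constant near each point of the support. Then $V(F')>N\,V^S(F')$ for some prior $F'$ with a positive continuous density and a negative mean.
\end{Lem}

For $s<t$ and $a\ge t$, define the \emph{deterrence} of the score $a$ by
\[
D_{s,t}(a)=c(a,s)-c(a,t).
\]
Our upper bounds use (IC) only through the next lemma.

\begin{Lem}[Upward constraints]\label{lem-up}
Fix a mechanism, and let $\pi_t$ be the law of $\max\{a,t\}$ under $\mu_t$. Then $U\ge0$, and
\begin{enumerate}
\item[\emph{(a)}] $Q(t)\ge U(t)+\frac1\gamma\int c(a,t)\,d\pi_t$ for $t<0$;
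\item[\emph{(b)}] $U(s)\ge U(t)-\frac1\gamma\int D_{s,t}\,d\pi_t$ for $s<t<0$;
\item[\emph{(c)}] $U(s)\ge Q(r)-\frac1\gamma c(\tu,s)$ for $s<0<r$.
\end{enumerate}
\end{Lem}

\section{Score-based mechanisms}\label{sec-score}

\begin{Def}[Concave deterrence]
The cost $c$ has \emph{concave deterrence} if, for all types $s<t<0$, the function
\[
K_{s,t}(v)=\max\{D_{s,t}(a):\ a\in[t,\tu],\ c(a,t)\le v\}
\]
is concave on $[0,c(\tu,t)]$.
\end{Def}

A score-based rule \emph{dominates} a mechanism if it approves every positive type with at least the same probability and every negative type with at most the same probability. The designer then weakly prefers it under every prior.

\begin{Prop}[Score-based principle with random requests]\label{prop-main}
For a single-crossing cost, the following are equivalent.
\begin{enumerate}
\item[\emph{(i)}] The cost has concave deterrence.
\item[\emph{(ii)}] For every $\gamma$, every mechanism is dominated by a score-based rule.
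\item[\emph{(iii)}] For every $\gamma$ and every prior $F$ with a positive density and a negative mean, $V(F)=V^S(F)$.
\end{enumerate}
For a distance cost, the same statements are equivalent when each is required on every interval $T$. In both cases, under \emph{(i)} some score-based rule is optimal for every prior.
\end{Prop}

The designer must reimburse whatever she asks a negative type to spend, and she pays in approval probability, which she would rather withhold. She does so only to deter still lower types. If $K_{s,t}$ is not concave, a lottery buys the same deterrence at a lower expected cost.

The converse is harder. One score has to replace a lottery against all lower types at once, and it must not attract any higher type. Single crossing delivers both properties directly. For distance costs we show that the pairwise condition (i) forces enough structure on $\phi$ to deliver them as well.

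\paragraph{Implications}
For the usual shapes of distance costs, the condition is easy to check.

\begin{Cor}\label{cor-shape}
Consider a distance cost whose marginal cost $g$ is nondecreasing up to some $x^\circ\in[0,\infty]$ and nonincreasing afterwards. Score-based rules are optimal for all $T$, $\gamma$ and $F$ if and only if $\log g$ is concave on $(0,x^\circ)$. They are also optimal for every subadditive distance cost, whatever the shape of $g$.
\end{Cor}

Thus score-based rules are optimal for the power costs $x^\alpha$ with $\alpha\ge1$, for $e^x-1$, for all concave distance costs, and for the S-shaped cost $1-e^{-x^2}$. They can be strictly suboptimal for the convex cost $x+x^3$.

\begin{Rem}[Other costs]\label{rem-general}
Outside the two classes, (i) does not imply (ii). Let $T=[-2,19]$, $\gamma=30$ and $c(a,t)=k(t)(a-t)^+$. Here $k$ is continuous and positive, $k(t)(19-t)$ is nonincreasing, and $k(-2)=2$, $k(-1)=1$, $k(9)=3/2$. Each $D_{s,t}$ is affine, so (i) holds.

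Measure approval in units of $1/30$. Let the menu consist of the offer $(19,30)$ and of the lottery that gives $(-1,2)$ with probability $3/7$ and $(13,30)$ with probability $4/7$. Type $-2$ is willing to decline everything. Type $-1$ gets $10$ from either item and takes the lottery. Type $9$ gets $15$ from the offer and $102/7$ from the lottery. The three types receive $0$, $18$ and $30$ units.

A dominating rule would give type $9$ an offer $(b,30)$ and type $-1$ an offer $(a,q)$ with $a\ge-1$ and $q<30$. The constraints of the three types read
\[
q\le2(a+2),\qquad 30-q\le b-a,\qquad 30-q\ge\tfrac32\big(b-\max\{a,9\}\big).
\]
The first two give $a+b\ge26$ and $b>a$. The last two then give $a<9$ and $a\le(27-b)/2$. So $a+b\le23$, a contradiction.
\end{Rem}

\section{Optimal approval rules}\label{sec-opt}

We now solve the designer's problem for smooth single-crossing costs.

\begin{Ass}\label{ass}
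For $a\ge t$, $c(a,t)/\gamma=\int_t^a m(x,t)\,dx$. The function $m$ is continuous on $\{x\ge t\}$, positive for $x>t$, and nonincreasing in $t$. For $s<t<0$, the ratio $m(x,t)/m(x,s)$ is nondecreasing in $x>t$.
\end{Ass}

We set $m(x,t)=0$ for $x<t$. The derivative of $D_{s,t}$ with respect to $c(\cdot,t)$ is $m(x,s)/m(x,t)-1$, so the last part of the assumption is exactly concave deterrence. Define
\[
H(\tau)=\int_{(\tau,\tu]}t\,dF(t),\qquad
R_\lambda(x)=\max_{\tl\le\tau\le\min\{x,0\}}m(x,\tau)\big(H(\tau)-\lambda\big)^+ ,
\]
and let $\lambda_0=\max\{0,\E_F[t]\}$. On $[\tl,0]$ the function $H$ is nondecreasing and right-continuous, so the maximum exists.

Suppose that the step from score $x$ to $x+dx$ is rewarded with $m(x,\tau)\,dx$ of approval probability. The types above $\tau$ take the step, which is worth $m(x,\tau)H(\tau)\,dx$ to the designer. If $\lambda$ is the shadow price of probability, $R_\lambda(x)\,dx$ is the most she can gain from this step.

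\begin{Prop}[Optimal mechanism for every prior]\label{prop-opt}
Under Assumption \ref{ass}, for every $F$,
\begin{equation}\label{eq-value}
V(F)=\min_{\lambda\ge\lambda_0}\Big\{\lambda+\int_{\tl}^{\tu}R_\lambda(x)\,dx\Big\}.
\end{equation}
If $c(\tu,0)\ge\gamma$, approving exactly the scores with $c(a,0)\ge\gamma$ attains the first best. Otherwise, let $\lambda$ be a minimizer. There are $x_0\in[\tl,0]$, $q_0\ge0$ and a nondecreasing function $\tau:(x_0,\tu]\to[x_0,0]$, with $\tau(x)\le x$ and
\[
m(x,\tau(x))\big(H(\tau(x))-\lambda\big)=R_\lambda(x)\quad\text{for almost every }x>x_0,
\]
such that the score-based rule
\begin{equation}\label{eq-rule}
q(a)=q_0+\int_{x_0}^{\max\{a,x_0\}}m(x,\tau(x))\,dx
\end{equation}
is optimal among all mechanisms. Types $t\le x_0$ do not falsify, and a type $t>x_0$ submits $\sup\{x:\tau(x)<t\}$. Moreover, $q_0=0$ unless $\lambda=\E_F[t]>0$, and $q(\tu)=1$ if $\lambda>0$.
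\end{Prop}

No ironing is needed, because the maximizers can be chosen nondecreasing in $x$ whatever the prior. Also, $V(F)\ge\max\{0,\E_F[t]\}$. A decision maker who sees only the rule's recommendation is therefore willing to follow it, so the rule can be run as a test, as in \citet{PS24}.

\subsection{Linear and quadratic costs}

For the linear cost, $m=1/\gamma$, and \eqref{eq-rule} becomes $q(a)=q_0+(a-x_0)^+/\gamma$. This is the solution of \citet{PS24}, now for any prior.

For the quadratic cost, $m(x,\tau)=2(x-\tau)/\gamma$. For any prior, $\tau(x)$ therefore maximizes
\[
(x-\tau)\big(H(\tau)-\lambda\big).
\]
Suppose that $F$ has a positive continuous density $f$, that $\E_F[t]<0$, and that $\gamma>\tu^{\,2}$. Then $H(x_0)=\lambda$, the maximizer is interior, and the first-order condition is $x=a_\lambda(\tau(x))$, where
\begin{equation}\label{eq-foc}
a_\lambda(t)=t+\frac{H(t)-\lambda}{|t|f(t)} .
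\end{equation}
If $a_\lambda$ is strictly increasing on $(x_0,0)$, the types in this interval submit $\min\{a_\lambda(t),\tu\}$. For the cost $x^\alpha$ with $\alpha>1$, the fraction in \eqref{eq-foc} is multiplied by $\alpha-1$.

Proposition 4 of \citet{PS24} uses \eqref{eq-foc} with $\lambda=0$ for all $\gamma>\tu^{\,2}$. Two changes are needed. First, a monotone hazard rate does not make \eqref{eq-foc} monotone. Every nondecreasing density has a monotone hazard rate, and $a_\lambda$ falls wherever such a density rises steeply enough. The global maximization above then bunches types. Second, $\lambda$ is positive when the bound on the probability binds, as the next example shows.

\paragraph{Uniform distribution}
Let $F$ be uniform on $[-2,1]$ and $\gamma>1$. Then $H(\tau)=(1-\tau^2)/6$. Writing $\lambda=(1-b^2)/6$ with $b\in(0,1]$, we get $x_0=-b$ and
\[
a_\lambda(t)=\frac{3t}{2}-\frac{b^2}{2t},\qquad
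\tau(x)=\frac{x-\sqrt{x^2+3b^2}}{3},\qquad
q(a)=\frac{2}{3\gamma}\int_{-b}^{a}\Big(2x+\sqrt{x^2+3b^2}\Big)dx
\]
for $a\ge-b$. Thus $q(1)=\Gamma(b)/\gamma$, where
\[
\Gamma(b)=\frac{2+\sqrt{1+3b^2}}{3}+b^2\ln\frac{1+\sqrt{1+3b^2}}{b}
\]
increases from $1$ to $\frac43+\ln3$. If $\gamma\ge\frac43+\ln3$, then $b=1$. Otherwise $b<1$ solves $\Gamma(b)=\gamma$.

In the second case, \citet{PS24} keep the score targets for $b=1$ and raise the lowest approved type until $q(1)=1$. The result is a rule of the form \eqref{eq-rule} whose thresholds differ almost everywhere from the unique maximizers. By \eqref{eq-payoff} below it is strictly suboptimal.

\subsection{Convex costs without concave deterrence}

Convexity alone does not even make score-based rules approximately optimal.

\begin{Prop}[Unbounded value of random requests]\label{prop-gap}
For every $N$ there are a convex increasing function $\phi$, an interval $T$, an ability $\gamma$, and a prior $F$ with a positive density and a negative mean, such that $V(F)>N\,V^S(F)$ for the cost $\phi(a-t)$.
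\end{Prop}

The lotteries in the proof request only three different scores.

\subsection{Costly downward falsification}\label{sec-down}

\citet{PS24} write their costs as $|a-t|$ and $(a-t)^2$, and confine their derivation to requests at or above the natural score. Let $\hat c\ge0$ be any cost that agrees with $c$ for $a\ge t$. The implication (i)$\Rightarrow$(ii) of Proposition \ref{prop-main}, and Proposition \ref{prop-opt}, remain true for $\hat c$ in each of the following cases.
\begin{enumerate}
\item Mechanisms may not request a score below the reported type.
\item All mechanisms are allowed, $\hat c(a,s)\le\hat c(a,t)$ for $a\le s\le t$, and $\hat c(a,s)\le c(\tu,s)$ for $a\le s\le0$. For $\hat c=\phi(|a-t|)$ this holds when $|\tl|\le\tu$.
\end{enumerate}
Indeed, the proof of Lemma \ref{lem-up} applies unchanged in both cases. The rules we construct have best responses $a\ge t$, and these remain best responses when lower scores become costly.

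Some such restriction is necessary. Let $T=[-10,1]$, $\hat c=(a-t)^2$ and $\gamma=122$, let types $\pm1$ be equally likely, and measure approval in units of $1/\gamma$. With upward requests only, Lemma \ref{lem-up} gives $Q(1)-Q(-1)\le4$. Now offer $(-1,5)$, and also the lottery that gives $(-10,122)$ with probability $0.1$ and $(1,4)$ with probability $0.9$. Type $1$ takes the lottery, since $3.7>1$. Type $-1$ takes the sure offer, since $5>4.1$. Then $Q(1)-Q(-1)=10.8$.

\appendix

\section{Proofs of Lemmas \ref{lem-smooth} and \ref{lem-up}}

\paragraph{Lemma \ref{lem-smooth}}
Menus of offers form a compact space in the Hausdorff metric. By the maximum theorem, the bounded function $w(M,t)$ is jointly upper semicontinuous. So $\int w(M,t)\,dF$ is jointly upper semicontinuous in $(M,F)$, with the weak topology on priors. Hence $V^S(F)$ is attained and is upper semicontinuous in $F$.

For (b), take priors $F'\to F$ with positive continuous densities and negative means. The payoff of the given menu converges, because $tQ(t)$ is bounded and continuous on the support of $F$. Since $\limsup V^S(F')\le V^S(F)$, the strict inequality persists. \qed

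\paragraph{Lemma \ref{lem-up}}
Part (a) follows from the definitions. If $s<t$ reports $t$ and accepts every offer, he gets $U(t)-\frac1\gamma\int[c(a,s)-c(a,t)]\,d\mu_t$. For $a<t$ the bracket is at most $c(t,s)=D_{s,t}(t)$, which gives (b). If $s$ reports $r$ and accepts every offer, his cost is at most $c(\tu,s)/\gamma$, which gives (c). \qed

\section{Proof of Proposition \ref{prop-main}}

Clearly (ii) implies (iii). With Lemma \ref{lem-smooth}(a), it also implies the last sentence of the proposition. We prove that (i) implies (ii) through the following lemma, and then that (iii) implies (i).

\begin{Lem}[Replacement]\label{lem-rep}
Suppose that $c$ is single crossing with concave deterrence, or is a distance cost with concave deterrence on every interval. For every $t<0$, $b\in[t,\tu]$ and lottery $\pi$ on $[t,\tu]$, there is $a\in[t,b]$ such that
\begin{align}
c(a,t)&\le\textstyle\int c(\cdot,t)\,d\pi, \tag{R1}\\
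D_{s,t}(a)&\ge\min\big\{D_{s,t}(b),\textstyle\int D_{s,t}\,d\pi\big\}&&\text{for all }s<t, \tag{R2}\\
c(b,r)-c(a,r)&\le c(b,t)-c(a,t)&&\text{for all }r>t. \tag{R3}
\end{align}
\end{Lem}

\subsection{Proof of Lemma \ref{lem-rep} for single-crossing costs}

Let $e\in[t,\tu]$ solve $c(e,t)=\int c(\cdot,t)\,d\pi$, and put $a=\min\{e,b\}$. Then (R1) holds, and (R3) is single crossing. If $a=b$, (R2) is trivial. If $a=e$, note that single crossing makes $D_{s,t}$ nondecreasing, so $D_{s,t}=K_{s,t}(c(\cdot,t))$. Jensen's inequality gives $D_{s,t}(e)\ge\int D_{s,t}\,d\pi$. \qed

\subsection{Proof of Lemma \ref{lem-rep} for distance costs}

For $\delta>0$ and $x\in\R$ write $D_\delta(x)=\phi(x+\delta)-\phi(x)$, and let
\[
K_\delta(v)=\max\{D_\delta(x):x\ge0,\ \phi(x)\le v\}.
\]
This function is continuous and nondecreasing, and by hypothesis it is concave. So there is $x_\delta\in[0,\infty]$ such that $K_\delta\circ\phi$ is strictly increasing up to $x_\delta$ and constant afterwards. Where a running maximum is strictly increasing, it equals the underlying function. Hence $D_\delta=K_\delta\circ\phi$ from $0$ to $x_\delta$. We record three consequences.
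\begin{enumerate}
\item[(F1)] On $(0,x_\delta)$, the ratio $g(x+\delta)/g(x)=1+K_\delta'(\phi(x))$ is nonincreasing and exceeds $1$. In particular, $g(\delta)>g(0)$ if $x_\delta>0$.
\item[(F2)] If $x_\delta<\infty$, it maximizes $D_\delta$ over $\R$. (For $x<0$ we have $D_\delta(x)\le D_\delta(0)$.)
\item[(F3)] If $D_\delta$ is strictly increasing on $[0,x]$, then $x\le x_\delta$.
\end{enumerate}

\paragraph{Step 1: marginal cost first rises to its maximum}
As $\delta\to0$, $D_\delta/\delta\to g$ uniformly on compact subsets of $[0,\infty)$. So $K_\delta/\delta$ converges to
\[
K_0(v)=\max\{g(x):x\ge0,\ \phi(x)\le v\},
\]
which is therefore concave. As above, there is $x^*\in[0,\infty]$ such that $g$ is strictly increasing from $0$ to $x^*$, and $g\le g(x^*)$ everywhere if $x^*<\infty$. In particular $\phi$ is convex on $(-\infty,x^*]$.

\paragraph{Step 2: a comparison}
\emph{If $0\le x\le x^*$, $x<w$ and $g(x)<g(w)$, then $g(z+w-x)>g(z)$ for all $z\in[0,x]$.}

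We may assume $x>0$. Put $\kappa=g(w)/g(x)>1$ and
\[
Z=\{x'\in[0,x]:\ g(z+w-x')>g(z)\text{ for all }z\in[0,x']\}.
\]
The set $Z$ contains $0$, and it is open in $[0,x]$ by continuity. Let $x'\in Z$ be positive, and put $\delta=w-x'$. Then $D_\delta$ is strictly increasing on $[0,x']$, so $x'\le x_\delta$ by (F3). By (F1) and $g(x')\le g(x)$,
\[
g(z+w-x')\ge\kappa\,g(z)\qquad\text{for all }z\in[0,x'].
\]
This inequality passes to limits in $x'$. Its left side is positive and $\kappa>1$, so it implies the strict inequality that defines $Z$. Hence $Z$ is closed, and $Z=[0,x]$.

\paragraph{Step 3: $D_\delta$ is nonincreasing between $x_\delta$ and $x^*$}
Suppose that $x_\delta\le x\le x^*$ and $g(x+\delta)>g(x)$. By Step 2 and continuity, $D_\delta$ is strictly increasing on an interval that extends from $0$ beyond $x$. This contradicts (F3).

\paragraph{Step 4: every distance is dominated by one below $x^*$}
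\emph{For each $y\ge0$ there is $x_1\in[0,\min\{y,x^*\}]$ such that}
\begin{equation}\label{eq-dom}
\phi(y+z)-\phi(x_1+z)\le\phi(y)-\phi(x_1)\qquad\text{for all }z\in\R.
\end{equation}

If $y\le x^*$, take $x_1=y$. Let $y>x^*$. Then \eqref{eq-dom} says that $x_1$ maximizes $D_L$ over $\R$, where $L=y-x_1$. If $g(y)\le g(0)$, take $x_1=0$. Then $x_L=0$ by (F1), and (F2) applies.

Otherwise choose $x_1\in(0,x^*]$ with $g(x_1)=g(y)$. Apply Step 2 with $w=y$ and let $x\uparrow x_1$. This gives $g(z+L)\ge g(z)$ on $[0,x_1]$, so $D_L$ is nondecreasing there. Since $g(x_1+L)=g(x_1)$, (F1) gives $x_L\le x_1$. Thus $D_L(x_1)\ge D_L(x_L)$, and (F2) applies again.

\paragraph{Step 5: the replacement score}
Put $y=b-t$ and take $x_1$ from Step 4. Let $e\ge0$ solve $\phi(e)=\int c(\cdot,t)\,d\pi$. Set $x=\min\{x_1,e\}$ and $a=t+x$. Then (R1) holds.

For (R2), let $\delta=t-s$. Taking $z=\delta$ in \eqref{eq-dom} gives $D_\delta(x_1)\ge D_\delta(y)$, which settles the case $x=x_1$. Suppose $x=e<x_1$. If $e\le x_\delta$, then $D_\delta(e)=K_\delta(\phi(e))\ge\int D_{s,t}\,d\pi$ by Jensen's inequality. If $e>x_\delta$, then $D_\delta(e)\ge D_\delta(x_1)\ge D_\delta(y)$ by Step 3.

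For (R3), let $\eta=r-t>0$. By \eqref{eq-dom} and the convexity of $\phi$ on $(-\infty,x^*]$,
\[
\phi(y-\eta)-\phi(x_1-\eta)\le\phi(y)-\phi(x_1),\qquad
\phi(x_1-\eta)-\phi(x-\eta)\le\phi(x_1)-\phi(x).
\]
The sum of these inequalities is (R3). \qed

\subsection{Proof that (i) implies (ii)}

Rescale $c$ so that $\gamma=1$, and fix a mechanism. Let $p=\sup_{r>0}Q(r)$, and let $a^0$ be the largest score with $c(a^0,0)\le p$. Start from the menu $M_0=\{(\tl,0),(a^0,p)\}$. Every positive type finds $(a^0,p)$ optimal in $M_0$. No negative type $s$ gets more than $U(s)$ from $M_0$. If $a^0=\tu$, this is Lemma \ref{lem-up}(c). Otherwise it holds because $c(a^0,s)\ge c(a^0,0)=p$.

Let $S$ be a finite set of negative types. We treat them from the highest to the lowest, adding one offer for each, and we maintain two properties.
\begin{enumerate}
\item[(I1)] Positive types find $(a^0,p)$ optimal in the current menu. Each treated type $t$ finds his own offer optimal, and its probability is at most $Q(t)$.
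\item[(I2)] No untreated type $s\in S$ gets more than $U(s)$ from the current menu.
\end{enumerate}
Let $t$ be the highest untreated type, and let $(b,q')$ be his best offer. Its payoff $W=q'-c(b,t)$ lies in $[0,U(t)]$. We may assume $b\ge t$, since raising $b$ to $t$ leaves the offer unchanged for types $r\ge t$ and makes it no better for lower types. Apply Lemma \ref{lem-rep} to $b$ and $\pi_t$, and give type $t$ the offer $(a,q)$ with $q=W+c(a,t)\in[0,q']$.

Type $t$ gets $W$ from this offer, so it is optimal for him. By (R1) and Lemma \ref{lem-up}(a), $q\le Q(t)$. By (R3), a type $r>t$ gets $q-c(a,r)\le q'-c(b,r)$, so (I1) is preserved. By (R2), an untreated type $s<t$ gets
\[
W-D_{s,t}(a)\le\max\Big\{q'-c(b,s),\ U(t)-\int D_{s,t}\,d\pi_t\Big\}\le U(s),
\]
where we used (I2) and Lemma \ref{lem-up}(b). So (I2) is preserved too.

Now consider families $(a_t,q_t)_{t<0}$ in the compact product space $(T\times[0,1])^{[\tl,0)}$. Require that $q_t\le Q(t)$, that each negative type weakly prefer his offer to $M_0$ and to each other offer, and that each positive type weakly prefer $(a^0,p)$ to each offer. Every one of these conditions is closed and involves at most two coordinates. The construction above satisfies any finitely many of them. By compactness, some family satisfies them all.

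Let $M$ be the closure of this family together with $M_0$. By continuity of $c$, all the assigned offers are optimal in $M$. The rule defined by $M$, with ties broken in the designer's favor, dominates the mechanism. \qed

\subsection{Proof that (iii) implies (i)}

Suppose that $K=K_{s,t}$ is not concave, and write $D=D_{s,t}$. Since $K$ is continuous, there are $v_1<v_2<c(\tu,t)$ such that $K$ lies strictly below its chord on $(v_1,v_2)$. As $K$ is nondecreasing, $K(v)<K(v_2)$ for all $v<v_2$. So there are scores $t\le a_1<a_2<\tu$ with
\[
c(a_1,t)\le v_1,\qquad c(a_2,t)=v_2,\qquad D(a_i)=K(v_i)\ge c(t,s)>0 .
\]
We need $d\in(K(v_1),K(v_2))$ such that
\begin{equation}\label{eq-gamma}
c(a_2,s)\ \le\ \gamma:=d+c(\tu,t)\ \le\ c(\tu,s).
\end{equation}
Under single crossing, the right inequality holds because $D(\tu)\ge D(a_2)>d$. The left one holds for $d$ close to $D(a_2)$, because $c(\tu,t)>v_2$. For a distance cost, translate $s,t,a_1,a_2$ so that $t<0<a_2$, and take $T=[s,\tu]$ with $\tu$ slightly above $a_2$. Then $d=c(a_2,s)-c(\tu,t)$ is slightly below $K(v_2)$ and satisfies \eqref{eq-gamma}.

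Let $\pi$ be the lottery on $\{a_1,a_2\}$ with $\int D\,d\pi=d$, and let $\bar v$ be the average of $v_1,v_2$ with the same weights. Then $\int c(\cdot,t)\,d\pi\le\bar v$ and $K(\bar v)<d$. Choose $\kappa>0$ with $\bar v+2\kappa<v_2$ and $K(\bar v+2\kappa)<d-\kappa$. Put $\Lambda=(d+\bar v+\kappa)/\kappa$.

Let $F$ be supported on $\{s,t,\tu\}$, with $|s|F\{s\}$, $|t|F\{t\}$ and $\tu F\{\tu\}$ in the proportions $\Lambda:1:\Lambda$. Its mean is negative. Measure approval in units of $1/\gamma$, and let $z_s,z_t,z_{\tu}$ be the amounts that the three types receive. The designer's payoff is a positive multiple of $J=\Lambda(z_{\tu}-z_s)-z_t$.

\emph{Score-based rules.} Let $e=\gamma-z_{\tu}+z_s\ge0$, so that $J=\Lambda\gamma-\Lambda e-z_t$. Let $a\ge t$ be the score of type $t$, and let $u=z_t-c(a,t)$. Since $t$ can imitate $\tu$, we have $u\ge z_{\tu}-c(\tu,t)=d-e+z_s$. Since $s$ can imitate $t$, we have $z_s\ge u-D(a)$. Hence $u\ge d-e$ and $D(a)\ge d-e$. If $e\le\kappa$, it follows that $c(a,t)>\bar v+2\kappa$, so $z_t\ge d+\bar v+\kappa$. If $e>\kappa$, then $\Lambda e>d+\bar v+\kappa$. In both cases
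\[
J\le\Lambda\gamma-d-\bar v-\kappa .
\]

\emph{A menu with a lottery.} For small $\eta>0$, offer $(\tu,\gamma-2\eta)$, and also the lottery that draws $a_i$ from $\pi$ and offers $(a_i,c(a_i,s)-\eta)$. These are valid offers by \eqref{eq-gamma}. Type $s$ strictly prefers to decline every offer. Type $t$ strictly prefers to accept both offers in the lottery. He gets $d-\eta$ from the lottery and $d-2\eta$ from the sure offer. Type $\tu$ strictly prefers the sure offer, because $\int c(\cdot,s)\,d\pi<\gamma$. Thus
\[
J\ge\Lambda\gamma-2\Lambda\eta-d-\bar v,
\]
which beats every score-based rule when $\eta$ is small. All the choices are strict, so Lemma \ref{lem-smooth}(b) with $N=1$ contradicts (iii). \qed

\section{Proof of Corollary \ref{cor-shape}}

By Proposition \ref{prop-main}, the question is whether every $K_\delta$ is concave. If so, $K_0$ is concave by Step 1 above. On $(0,x^\circ)$ we have $g=K_0\circ\phi$. So $\log g$ is locally Lipschitz there, with derivative $K_0'(\phi(x))$ almost everywhere. This derivative is nonincreasing, so $\log g$ is concave.

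Conversely, let $\log g$ be concave on $(0,x^\circ)$. For $x\ge x^\circ$ we have $g(x+\delta)\le g(x)$, which settles the case $x^\circ=0$. Otherwise, the function $\hat g(x)=g(\min\{x,x^\circ\})$ is log-concave on $(0,\infty)$, and $g/\hat g$ is nonincreasing. Hence
\[
\frac{g(x+\delta)}{g(x)}=\frac{\hat g(x+\delta)}{\hat g(x)}\cdot\frac{g(x+\delta)}{\hat g(x+\delta)}
\]
is nonincreasing on $(0,x^\circ)$. So $D_\delta$ is an increasing concave function of $\phi$ as long as this ratio exceeds one, and it is nonincreasing afterwards. Thus $K_\delta$ is concave.

Finally, if $\phi$ is subadditive, then $D_\delta(x)\le\phi(\delta)=D_\delta(0)$, so $K_\delta$ is constant. \qed

\section{Proof of Proposition \ref{prop-opt}}

We begin with a bound that needs neither continuity nor monotonicity of $m$.

\begin{Lem}\label{lem-bound}
Let $c(a,t)/\gamma=\int_{\tl}^a m(x,t)\,dx$ with $m\ge0$, and let $\lambda\ge\lambda_0$. Let $R$ be integrable, with $R(x)\ge m(x,\tau)(H(\tau)-\lambda)^+$ for all $x\in T$ and $\tau\in[\tl,0)$. Then $V^S(F)\le\lambda+\int_TR$.
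\end{Lem}

\begin{proof}
Fix a rule with best responses $a(t)$. Let $p=\sup_{r>0}Q(r)$ and $\varepsilon>0$. Choose $\tl=u_1<\dots<u_{n+1}=0$ with $\int_{(u_i,u_{i+1})}|t|\,dF\le\varepsilon$ for each $i$. Pick $t_i\in[u_i,u_{i+1})$ at which $Q$ is within $\varepsilon$ of its infimum over that interval. Put
\[
z_i=\min\{Q(t_i),\dots,Q(t_n),p\},\qquad z_{n+1}=p .
\]
Then $Q\ge z_i-\varepsilon$ on $[u_i,u_{i+1})$, and $\int_{[u_{i+1},\tu]}t\,dF\le H(t_i)+\varepsilon$. Summation by parts gives
\begin{align*}
\int tQ\,dF&\le z_1\E_F[t]+\sum_{i=1}^n(z_{i+1}-z_i)H(t_i)+\varepsilon(1+|\tl|)\\
&\le\lambda p+\sum_{i=1}^n(z_{i+1}-z_i)\big(H(t_i)-\lambda\big)^++\varepsilon(1+|\tl|).
\end{align*}
Let $s_1<\dots<s_k$ be the types $t_i$ for which $z_{i+1}>z_i$. The corresponding increments of $z$ are $Q(s_{l+1})-Q(s_l)$ for $l<k$, and $p-Q(s_k)$ for $l=k$. Put $b_l=a(s_l)$ and $b_{k+1}=\tu$. Type $s_l$ does not gain by imitating $s_{l+1}$ or any positive type. So the $l$-th increment is at most $\int_{b_l}^{b_{l+1}}m(x,s_l)\,dx$. The increments are positive, so $b_1<\dots<b_{k+1}$, and the last sum is at most $\int_TR$. Finally $\lambda p\le\lambda$, and $\varepsilon$ is arbitrary.
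\end{proof}

Let $G(\lambda)=\lambda+\int_TR_\lambda$. Proposition \ref{prop-main} and Lemma \ref{lem-bound} give $V(F)\le G(\lambda)$ for all $\lambda\ge\lambda_0$. The function $G$ is convex and continuous, and equals $\lambda$ for $\lambda\ge H(0)$. So its minimum over $\lambda\ge\lambda_0$ is attained, and every minimizer lies in $[\lambda_0,H(0)]$.

If $c(\tu,0)\ge\gamma$, the stated rule earns $H(0)=G(H(0))$, and we are done. Assume from now on that $c(\tu,0)<\gamma$, and fix a minimizer $\lambda$. We construct a rule that earns $G(\lambda)$.

\paragraph{Threshold rules}
Consider any rule \eqref{eq-rule} with $\tau$ nondecreasing and $x_0\le\tau(x)\le\min\{x,0\}$. For type $t$, the net gain from the step at $x>x_0$ is $m(x,\tau(x))-m(x,t)$. It is nonnegative if $\tau(x)<t$ and nonpositive otherwise. Steps below $x_0$ earn nothing, and they are free for types $t\ge x_0$. So the scores stated in the proposition are best responses, and
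\[
Q(t)=q_0+\int_{x_0}^{\tu}m(x,\tau(x))\,\mathbf 1\{\tau(x)<t\}\,dx .
\]
Let $P=\int_{x_0}^{\tu}m(x,\tau(x))\,dx$ be the total reward. By Fubini's theorem, the designer earns
\begin{equation}\label{eq-payoff}
q_0\E_F[t]+\lambda P+\int_{x_0}^{\tu}m(x,\tau(x))\big(H(\tau(x))-\lambda\big)\,dx .
\end{equation}

\paragraph{The multiplier}
As a function of $\lambda$, $R_\lambda(x)$ is the upper envelope of $0$ and the affine functions $m(x,\tau)(H(\tau)-\lambda)$. Call $m(x,\tau)$ an \emph{optimal reward} at $x$ if its affine function attains the envelope, and call $0$ one if $R_\lambda(x)=0$. Let $P^-$ and $P^+$ be the integrals over $T$ of the smallest and the largest optimal reward.

Since $m$ is continuous and $H$ is upper semicontinuous, limits of maximizers are maximizers. The envelope theorem and bounded convergence therefore show that the right and left derivatives of $G$ at $\lambda$ are $1-P^-$ and $1-P^+$. Hence
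\begin{equation}\label{eq-slack}
P^-\le1,\qquad\text{and}\qquad P^+\ge1\ \text{ if }\lambda>\lambda_0 .
\end{equation}
Let $\theta=\min\{\tau\in[\tl,0]:H(\tau)\ge\lambda\}$.

\paragraph{Case 1: $\lambda=H(0)$}
Here $R_\lambda=0$, and $H=\lambda$ on $[\theta,0]$. For $x_0\in[\theta,0]$ take $\tau\equiv x_0$. The last integral in \eqref{eq-payoff} is zero. The total reward $c(\tu,x_0)/\gamma$ moves continuously from $P^+$ at $x_0=\theta$ to $c(\tu,0)/\gamma<1$ at $x_0=0$.

\paragraph{Case 2: $\lambda<H(0)$}
Let $\theta'=\inf\{\tau\in[\tl,0]:H(\tau)>\lambda\}$. Then $\theta\le\theta'<0$, because $H$ is left-continuous at $0$. We have $H=\lambda$ on $[\theta,\theta')$. Also $R_\lambda(x)=0$ for $x<\theta'$ and $R_\lambda(x)>0$ for $x>\theta'$. For $x>\theta'$, let $\tau_1(x)$ and $\tau_2(x)$ be the smallest and the largest maximizer. They lie in $[\theta',\min\{x,0\}]$.

Both are nondecreasing. To see this, let $\theta'<x<x'$, and suppose that $\tau$ is optimal at $x$, that $\tau'$ is optimal at $x'$, and that $\tau'<\tau$. Each is feasible at both points. Multiplying the two optimality inequalities, whose terms are all positive, gives
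\[
m(x,\tau)\,m(x',\tau')\ge m(x,\tau')\,m(x',\tau).
\]
Assumption \ref{ass} and continuity give the reverse inequality. So both optimality inequalities are equalities. Thus $\tau'$ is also optimal at $x$ and $\tau$ is also optimal at $x'$, which proves the claim.

For $x_0\in[\theta,\theta']$ and $\hat x\in[\theta',\tu]$, let $\tau$ equal $x_0$ on $(x_0,\theta']$, $\tau_1$ on $(\theta',\hat x]$, and $\tau_2$ on $(\hat x,\tu]$. This function is nondecreasing and attains $R_\lambda(x)$ almost everywhere above $x_0$. So the last integral in \eqref{eq-payoff} is $\int_TR_\lambda$. The total reward is continuous in $(x_0,\hat x)$. It equals $P^+$ at $(\theta,\tu)$ and $P^-$ at $(\theta',\theta')$.

\paragraph{Conclusion}
In both cases, \eqref{eq-slack} lets us choose one of these rules with $P=1$ if $\lambda>\lambda_0$, and with $P\le1$ if $\lambda=\lambda_0$. Set $q_0=1-P$ if $\lambda=\E_F[t]>0$, and $q_0=0$ otherwise. The rule takes values in $[0,1]$, and $q_0\E_F[t]+\lambda P=\lambda$. By \eqref{eq-payoff} it earns $G(\lambda)$. \qed

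\section{Proof of Proposition \ref{prop-gap}}

We may assume $N\ge1$. Fix an integer $k>128N$, and put $n=k^3$, $\varepsilon=1/(16k^2)$ and $B=100k^2$.

\paragraph{Lotteries}
List the pairs in $\{1,\dots,k^2\}\times\{1/k,2/k,\dots,1\}$ as $(\ell_j,u_j)$, $j=1,\dots,n$, with $\ell_j$ nondecreasing. Define $y_j=(y_j',y_j'')$ by
\[
y_j''=\frac{1-u_j}{4},\qquad y_j'+y_j''=\frac34+\frac{u_j^2}{8}-\frac{\ell_j}{8k^2},
\]
and let $y_0=(1,1)$. Then $0\le y_j''\le y_j'\le1$. Lottery $j$ requests a score in $\{0,\frac12,1\}$. The score is at least $\frac12$ with probability $y_j'$, and equals $1$ with probability $y_j''$.

For $1\le i\le n$ let $L_i(y)=\frac12\big(y'+(1+u_i)y''\big)$. These values lie in $[0,\frac32]$. For $1\le j<i$, direct computation gives
\begin{equation}\label{eq-gap}
L_i(y_j)-L_i(y_i)=\frac{(u_j-u_i)^2}{16}+\frac{\ell_i-\ell_j}{16k^2}\ge\varepsilon .
\end{equation}
The lower bound also holds for $j=0$, since $L_i(y_0)\ge1$ and $L_i(y_i)\le9/16$.

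\paragraph{Cost and prior}
Let $T=[-n,1]$ and $u_0=0$. For $j=0,\dots,n$, let $g=B^j$ on $[j,j+\frac12)$ and $g=B^j(1+u_j)$ on $[j+\frac12,j+1)$. Keep $g$ constant afterwards. Then $g$ is nondecreasing, so $\phi(x)=\int_0^xg$ is convex. Also $g(x)\le2B^{\lfloor x\rfloor}$. Under the cost $c(a,t)=\phi(a-t)$, the expected cost of lottery $j$ to type $-i$ is $\phi(i)+B^iL_i(y_j)$.

Let $F$ have atoms at $1,-1,\dots,-n$, with
\[
F\{1\}=hB^{-1},\qquad jF\{-j\}=h\big(B^{-j}-B^{-j-1}\big)\ \ (j<n),\qquad nF\{-n\}=hB^{-n},
\]
where $h$ normalizes the total mass. Then $\E_F[t]=0$, and $H(\tau)=hB^{-j}$ for $\tau\in[-j,-j+1)$.

\paragraph{The mechanism}
Put $z_n=\phi(n+1)+1$, $z_{j-1}=z_j+\varepsilon B^j/2$ and $\gamma=z_0$. Every offer in lottery $j$ approves with probability $z_j/\gamma$. Since $z_j$ exceeds every cost, all types strictly prefer to accept all offers. Type $1$ has no costs and strictly prefers lottery $0$.

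Type $-i$ strictly prefers lottery $i$. In units of $1/\gamma$, switching to $j<i$ gains $z_j-z_i<\varepsilon B^i$, and by \eqref{eq-gap} it costs at least $\varepsilon B^i$. Switching to $j>i$ loses at least $\varepsilon B^{i+1}/2>3B^i$, and it saves at most $\frac32B^i$. The designer therefore earns
\[
\frac1\gamma\sum_{j=1}^n(z_{j-1}-z_j)H(-j)=\frac{n\varepsilon h}{2\gamma}=\frac{kh}{32\gamma}.
\]

\paragraph{Score-based rules}
For $\tau\in[-j,-j+1)$ and $x\ge\tau$,
\[
m(x,\tau)H(\tau)\le\frac{g(x+j)\,hB^{-j}}{\gamma}\le\frac{2hB^{\lfloor x\rfloor}}{\gamma}.
\]
Lemma \ref{lem-bound} with $\lambda=0$ gives
\[
V^S(F)\le\frac{2h}{\gamma}\big(1+B^{-1}+B^{-2}+\cdots\big)\le\frac{4h}{\gamma}.
\]
Since $k>128N$, the menu earns more than $N\,V^S(F)$. All the choices are strict, so Lemma \ref{lem-smooth}(b) completes the proof. \qed

\end{document}
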